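\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EI}{\mathcal{E}^I}
\newcommand{\Unit}{\mathcal{U}^{\mathcal{E}}}
\newcommand{\Addit}{A^{\mathcal{E}}_u}
\newcommand{\Root}{R^{\mathcal{E}}_u}
\newcommand{\kil}{\mathsf{k}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
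\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\ind}{ind}
\newenvironment{alist}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}}
 {\end{enumerate}}

\begin{document}

\title[Roots and units]{Roots and units of product systems\\ by transfer from Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46C05, 46L53}
\keywords{Arveson systems, additive units, roots, index, type I part}

\begin{abstract}
We give a short proof of the theorem of Bhat, Lindsay and Mukherjee that the
additive units of a pointed Arveson system generate its type I part, and that
its roots form a Hilbert space isomorphic to its index space. A single
construction, of partial isometries out of Fock space, turns roots into units
and units into roots. The proof uses no stochastic integrals, no limits over
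partitions and no classification of type I systems.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Arveson systems classify $E_0$-semigroups up to cocycle conjugacy, and their
first invariants are built from units, the multiplicative sections
(\cite{Ar1},\cite{Ar2}). The units generate the type I part of the system, and
their inner products determine its index space. Linearising the equation for a
unit at a fixed normalised unit $u$ gives
$a_{s+t} = a_s \cdot u_t + u_s \cdot a_t$. The solutions are called addits, and
those orthogonal to $u$ are called roots. Bhat, Lindsay and Mukherjee showed
that nothing is lost in this linearisation: the roots form a Hilbert space
whose dimension is the index, and together with $u$ they generate the type I
part (\cite{BLM}, Proposition 3.2 and Theorem 3.7). The purpose of this note is
to give a simpler proof of their theorem.

There are two established routes. The proof in~\cite{BLM} relies on Arveson's
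theorem that the type I part is a Fock system. It also requires the
determination of all roots of Fock systems, a proof that these roots generate,
the lifting of morphisms of inclusion systems, and automatic measurability
theorems stemming from~\cite{Lie}. The second route was found independently by
Margetts and Srinivasan (\cite{MS1}, Section 5; see also~\cite{MS2},
Section 3). They develop an It\^o integral, obtain the exponential of a root as
a series of iterated integrals and the logarithm of a unit as a limit of sums
over partitions, and then prove that the two maps are mutually inverse. Such
correspondences between additive and multiplicative vectors have a longer
history in the theory of continuous tensor products (\cite{AW},\cite{TV};
\cite{Tsi}, Section 6). Limits over partitions are also the means by which
Liebscher and Skeide produce units with prescribed first-order behaviour
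(\cite{LS}).

Our proof replaces both the exponential and the logarithm by one construction.
In Fock space a root $\chi$ and its exponential $\ve$ are explicitly given, and
$\ve_t - \Omega_t - \chi_t = O(t)$, where $\Omega$ is the vacuum. Let $x$ be a
root, or a suitably scaled unit, of an arbitrary pointed system. Products of
$u$ and $x$ have the same inner products as the corresponding products in Fock
space, so the latter are carried to the former by partial isometries $C_t$.
These are multiplicative. Hence $C\chi$ is a root and $C\ve$ is a unit, one of
them is $x$, and the $O(t)$ estimate persists because each $C_t$ is a
contraction. The theorem is read off from that estimate.

Matching inner products with those of a Fock system is an old device. It
underlies Arveson's classification (\cite{Ar1}), and is applied to roots
in~\cite{BLM0}, \cite{BLM} and~\cite{MS2}. There the aim is an isomorphism, so
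one has to know what the matched vectors generate. The multiplicativity of the
projections onto a product subsystem is also familiar (see~\cite{Lie}). What
appears to be new here is the use of these two facts together, for roots and
units alike. We extend by zero off the span of the matched vectors, and never
need to identify that span.

Section~\ref{sec: systems} fixes the definitions. Section~\ref{sec: addits}
introduces the Hilbert space of addits and the Fock space example.
Section~\ref{sec: transfer} contains the construction
(Lemma~\ref{lem: transfer}) and the proof of the theorem
(Theorem~\ref{thm: main}). Beyond the definition of symmetric Fock space and
elementary Hilbert space theory, we use only the form of the measurable
solutions of Cauchy's functional equations.

\emph{Some notational conventions}.
Inner products are conjugate-linear in the first variable. The symbol $O$
always refers to the limit $t \to 0$.

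\section{Product systems}
\label{sec: systems}

This section collects standard material, for which we refer to~\cite{Ar2}
and~\cite{Lie}.

\begin{definition}
A \emph{product system} $\E$ is a family of Hilbert spaces $(\E_t)_{t>0}$ with
an associative bilinear multiplication $\E_s \times \E_t \to \E_{s+t}$ such
that $x \ot y \mapsto x \cdot y$ extends to a unitary operator
$\E_s \ot \E_t \to \E_{s+t}$ $(s,t>0)$. An \emph{Arveson system} is a product
system with separable fibres and a compatible measurable structure.
\end{definition}

Of the measurable structure we need only the following.
\begin{itemize}
\item[(M1)] A section $x$ is measurable if and only if
$t \mapsto \ip{e_t}{x_t}$ is measurable for every measurable section $e$.
\item[(M2)] For measurable sections $x,y$ and $T>0$, the function
$t \mapsto x_t \cdot y_{T-t}$ from $]0,T[$ to $\E_T$ is measurable.
\end{itemize}

A \emph{product subsystem} $\G$ of $\E$ is a family of closed subspaces
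$\G_t \subset \E_t$ such that $\G_{s+t}$ is the closed linear span of
$\G_s \cdot \G_t$. It \emph{contains} a section $x$ if $x_t \in \G_t$ for all
$t$, and its measurable sections are the measurable sections of $\E$ that it
contains. The subsystem \emph{generated} by a set of sections is the smallest
one containing them.

\begin{definition}
A \emph{unit} of an Arveson system $\E$ is a nonzero measurable section $v$
with $v_{s+t} = v_s \cdot v_t$ $(s,t>0)$; it is \emph{normalised} if each $v_t$
has norm one. The system is \emph{spatial} if its set of units $\Unit$ is
nonempty, and then its \emph{type I part} $\EI$ is the product subsystem
generated by $\Unit$. A \emph{pointed Arveson system} $(\E,u)$ is an Arveson
system with a chosen normalised unit.
\end{definition}

For units $v$ and $w$ there is a unique $\gamma(v,w) \in \Comp$ such that
\[
\ip{v_t}{w_t} = e^{t\gamma(v,w)} \qquad (t>0).
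\]
We recall the reason. The left-hand side is measurable and multiplicative in
$t$, so it is either an exponential or identically zero. In particular units
vanish nowhere. In the second case the nonzero vectors $v_s \cdot w_{1-s}$
$(0<s<1)$ would be mutually orthogonal, contrary to the separability of $\E_1$.

Let $V$ be the space of finitely supported functions $f : \Unit \to \Comp$ with
$\sum_v f(v) = 0$. The \emph{index space} $\kil(\E)$ is obtained from $V$ and
the nonnegative form
\begin{equation}
\label{eqn: form}
\ip{f}{g} := \sum_{v,w \in \Unit} \overline{f(v)}\, g(w)\, \gamma(v,w)
\end{equation}
by dividing out the null space and completing. The \emph{index} is
$\ind \E := \dim \kil(\E)$.

\section{Addits and roots}
\label{sec: addits}

From now on $(\E,u)$ is a pointed Arveson system.

\begin{definition}
An \emph{addit} of $(\E,u)$ is a measurable section $a$ with
\[
a_{s+t} = a_s \cdot u_t + u_s \cdot a_t \qquad (s,t>0).
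\]
It is a \emph{root} if $\ip{u_t}{a_t} = 0$ for all $t$. The spaces of addits
and roots are denoted $\Addit$ and $\Root$. A unit $v$ is \emph{exponential} if
$\ip{u_t}{v_t} = 1$ for all $t$.
\end{definition}

Every unit $v$ becomes exponential on multiplication by $e^{-t\gamma(u,v)}$.
An exponential unit satisfies $\norm{v_t} \ges 1$, so $\gamma(v,v) \ges 0$.
The next proposition and its proof are as in~\cite{BLM} and~\cite{MS1}.

\begin{proposition}
\label{propn: Hilbert}
With the inner product $\ip{a}{b} := \ip{a_1}{b_1}$, the addits form a Hilbert
space, with orthogonal decomposition
$\Addit = \Comp\,(tu_t)_{t>0} \oplus \Root$. Moreover,
\begin{equation}
\label{eqn: roots}
\ip{a_t}{b_t} = t \ip{a}{b} \qquad (a,b \in \Root,\ t>0).
\end{equation}
\end{proposition}

\begin{proof}
For roots $a$ and $b$, the function $t \mapsto \ip{a_t}{b_t}$ is additive and
measurable, which gives~\eqref{eqn: roots}. So the form is definite on $\Root$,
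and a Cauchy sequence of roots converges in every fibre. The fibrewise limit is
measurable, by (M1), and hence is a root. Thus $\Root$ is complete. For any
addit $a$, the function $t \mapsto \ip{u_t}{a_t}$ is additive and measurable,
so it equals $\lambda t$ for some $\lambda \in \Comp$. Then
$(a_t - \lambda t u_t)_{t>0}$ is a root. Finally, $(tu_t)_{t>0}$ is an addit of
norm one orthogonal to all roots.
\end{proof}

\begin{example}
Let $\Gamma_t$ be the symmetric Fock space over $L^2([0,t[)$, viewed as a
subspace of the symmetric Fock space $\Gamma$ over $L^2(\Rplus)$. In terms of
the exponential vectors $\ve(f) := (f^{\ot n}/\sqrt{n!})_{n \ges 0}$ and the
right shifts $S_s$, the family $(\Gamma_t)_{t>0}$ is a product system under
\[
\ve(f) \cdot \ve(g) := \ve(f + S_s g)
\qquad \big(f \in L^2([0,s[),\ g \in L^2([0,t[)\big).
\]
For $c \ges 0$, define sections
\[
\Omega_t := \ve(0), \qquad
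\ve^c_t := \ve(c 1_{[0,t[}), \qquad
\chi^c_t := (0,\, c 1_{[0,t[},\, 0, \dots).
\]
These are continuous as $\Gamma$-valued functions of $t$, and
$\eta \cdot \Omega_t = \eta$ for all $\eta \in \Gamma_s$. The sections $\Omega$
and $\ve^c$ are multiplicative. Differentiating
$\ve^{\lambda c}_{s+t} = \ve^{\lambda c}_s \cdot \ve^{\lambda c}_t$ at
$\lambda = 0$ gives
$\chi^c_{s+t} = \chi^c_s \cdot \Omega_t + \Omega_s \cdot \chi^c_t$. Also
\begin{equation}
\label{eqn: Gram}
\norm{\Omega_t} = \ip{\Omega_t}{\ve^c_t} = 1, \quad
\ip{\Omega_t}{\chi^c_t} = 0, \quad
\norm{\ve^c_t}^2 = e^{c^2 t}, \quad
\norm{\chi^c_t}^2 = c^2 t,
\end{equation}
and, since $\Omega_t$ and $\chi^c_t$ are the first two components of $\ve^c_t$,
\begin{equation}
\label{eqn: remainder}
\norm{\ve^c_t - \Omega_t - \chi^c_t}^2 = e^{c^2 t} - 1 - c^2 t = O(t^2).
\end{equation}
\end{example}

\section{Transfer from Fock space}
\label{sec: transfer}

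In this section we map the example into $(\E,u)$, and deduce the theorem.

\begin{lemma}
\label{lem: transfer}
Let $x$ be a root or an exponential unit of $(\E,u)$. In the first case set
$c := \norm{x}$ and $\xi := \chi^c$; in the second set
$c := \gamma(x,x)^{1/2}$ and $\xi := \ve^c$. Then there are partial isometries
$C_t : \Gamma_t \to \E_t$ $(t>0)$ such that the following hold.
\begin{alist}
\item $C_t \xi_t = x_t$, \ $C_t \Omega_t = u_t$ \ and \ $C_t^* u_t = \Omega_t$.
\item $\Ran C_t \subset \G_t$ for every product subsystem $\G$ containing $u$
and $x$.
\item $C_{s+t}(\eta \cdot \zeta) = C_s \eta \cdot C_t \zeta$ for all
$\eta \in \Gamma_s$ and $\zeta \in \Gamma_t$.
\end{alist}
\end{lemma}

\begin{proof}
Write $(x^0,x^1) := (u,x)$ and $(\xi^0,\xi^1) := (\Omega,\xi)$. A \emph{word of
length $T$} is a string $\alpha = (p_1,t_1) \cdots (p_n,t_n)$ with
$p_i \in \{0,1\}$, $t_i > 0$ and $\sum t_i = T$. It determines a partition of
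$[0,T]$ into consecutive intervals of lengths $t_i$, and vectors
\[
x_\alpha := x^{p_1}_{t_1} \cdots x^{p_n}_{t_n} \in \E_T, \qquad
\xi_\alpha := \xi^{p_1}_{t_1} \cdots \xi^{p_n}_{t_n} \in \Gamma_T.
\]
The sections $u$ and $\Omega$ are both multiplicative, while $x$ and $\xi$ are
either both additive or both multiplicative. So inserting a new partition point
expands $x_\alpha$ and $\xi_\alpha$ by the same rule. Consequently, for any
refinement of the partition of $\alpha$, there are words
$\alpha_1, \dots, \alpha_m$ on that refinement such that
\begin{equation}
\label{eqn: refine}
x_\alpha = x_{\alpha_1} + \cdots + x_{\alpha_m}
\quad \text{and} \quad
\xi_\alpha = \xi_{\alpha_1} + \cdots + \xi_{\alpha_m}.
\end{equation}

\emph{Claim}. $\ip{x_\alpha}{x_\beta} = \ip{\xi_\alpha}{\xi_\beta}$ for all
words $\alpha, \beta$ of length $T$.

By~\eqref{eqn: refine} we may suppose that $\alpha$ and $\beta$ have the same
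partition. Both inner products then factorise over its intervals, and the
factors agree: $\ip{x^p_t}{x^q_t} = \ip{\xi^p_t}{\xi^q_t}$,
by~\eqref{eqn: roots}, \eqref{eqn: Gram} and the choice of $c$. This proves the
claim.

Let $N_T \subset \Gamma_T$ be the closed linear span of the $\xi_\alpha$ with
$\alpha$ of length $T$. By the claim, $\xi_\alpha \mapsto x_\alpha$ extends to
an isometry $N_T \to \E_T$. Define $C_T$ to be this isometry on $N_T$, and zero
on $N_T^\perp$. Then (a) and (b) are immediate, the identity
$C_t^* u_t = \Omega_t$ holding because $\Omega_t \in N_t$.

For (c), identify $\Gamma_s \ot \Gamma_t$ with $\Gamma_{s+t}$ and
$\E_s \ot \E_t$ with $\E_{s+t}$. The vectors
$\xi_\alpha \cdot \xi_\beta = \xi_{\alpha\beta}$, with $\alpha$ of length $s$
and $\beta$ of length $t$, are total in $N_s \ot N_t$. They are also total in
$N_{s+t}$, by~\eqref{eqn: refine} with the point $s$ inserted. So the partial
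isometries $C_s \ot C_t$ and $C_{s+t}$ have the same initial space. Both send
$\xi_{\alpha\beta}$ to $x_{\alpha\beta}$, so they are equal.
\end{proof}

\begin{definition}
A root $a$ and an exponential unit $v$ of $(\E,u)$ are \emph{tangent} if
\[
\norm{v_t - u_t - a_t} = O(t).
\]
\end{definition}

\begin{proposition}
\label{propn: tangent}
The following hold.
\begin{alist}
\item If $a$ is tangent to $v$, and $b$ is tangent to $w$, then
$\ip{a}{b} = \gamma(v,w)$.
\item Tangency is a one-to-one correspondence between the roots and the
exponential units of $(\E,u)$. A product subsystem containing $u$ and one
member of a tangent pair also contains the other.
\end{alist}
\end{proposition}

\begin{proof}
(a) Since $\norm{a_t}$ and $\norm{b_t}$ are $O(t^{1/2})$,
\[
e^{t\gamma(v,w)} - 1 = \ip{v_t - u_t}{w_t - u_t}
= \ip{a_t}{b_t} + O(t^{3/2}) = t \ip{a}{b} + O(t^{3/2}).
\]
Now divide by $t$ and let $t \to 0$.

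(b) For tangent pairs $(a,v)$ and $(b,w)$, part (a) shows that $a = b$ if and
only if $\gamma(v,v) = \gamma(v,w) = \gamma(w,w)$, and this holds if and only
if $v = w$. So partners are unique.

For existence, let $x$ be a root or an exponential unit. With $c$ and $C_t$ as
in Lemma~\ref{lem: transfer}, set
\[
a_t := C_t \chi^c_t \quad \text{and} \quad v_t := C_t \ve^c_t \qquad (t>0).
\]
By the lemma, one of these sections is $x$, and both lie in every product
subsystem containing $u$ and $x$. By parts (a) and (c) of the lemma,
$a_{s+t} = a_s \cdot u_t + u_s \cdot a_t$ and $v_{s+t} = v_s \cdot v_t$, while
$C_t^* u_t = \Omega_t$ gives $\ip{u_t}{a_t} = 0$ and $\ip{u_t}{v_t} = 1$.
For any measurable section $e$ of $\E$,
\[
\ip{e_t}{v_t} = \ip{e_t \cdot u_{T-t}}{C_T(\ve^c_t \cdot \Omega_{T-t})}
= \ip{e_t \cdot u_{T-t}}{C_T\, \ve^c_t} \qquad (0<t<T).
\]
This is measurable in $t$, by (M2) and the continuity of $t \mapsto \ve^c_t$.
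As $T$ is arbitrary, $v$ is measurable by (M1), and the same argument applies
to $a$. Thus $a$ is a root and $v$ is an exponential unit. They are tangent
since, by~\eqref{eqn: remainder},
\[
\norm{v_t - u_t - a_t} = \norm{C_t(\ve^c_t - \Omega_t - \chi^c_t)}
\les \norm{\ve^c_t - \Omega_t - \chi^c_t} = O(t). \qedhere
\]
\end{proof}

\begin{theorem}[\cite{BLM}, Theorem 3.7]
\label{thm: main}
Let $u$ be any normalised unit of a spatial Arveson system $\E$, and write $\F$
for the product subsystem generated by $\{u\} \cup \Root$. Then the following
hold.
\begin{alist}
\item $\F = \EI$.
\item $\Root = R^{\EI}_u$.
\item $\Root \cong \kil(\E)$; in particular $\dim \Root = \ind \E$.
\end{alist}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{propn: tangent}(b), a product subsystem containing $u$
contains all roots if and only if it contains all exponential units. After
rescaling, the latter means that it contains all units.

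(b) The roots of $(\EI,u)$ are the roots of $(\E,u)$ contained in $\EI$, and by
(a) these are all of them.

(c) For $v \in \Unit$, let $a^v$ be the root tangent to the exponential unit
$(e^{-t\gamma(u,v)} v_t)_{t>0}$. By Proposition~\ref{propn: tangent}(a),
\[
\gamma(v,w) = \overline{\gamma(u,v)} + \gamma(u,w) + \ip{a^v}{a^w}
\qquad (v,w \in \Unit).
\]
The first two terms contribute nothing to~\eqref{eqn: form}, because $f$ and
$g$ have sum zero. Hence the linear map
\[
L : V \to \Root, \qquad f \mapsto \sum\nolimits_v f(v)\, a^v
\]
satisfies $\ip{Lf}{Lg} = \ip{f}{g}$. It is onto: if the root $a$ is tangent to
$v$, then $L(\delta_v - \delta_u) = a$, since $a^u = 0$. Therefore $L$ induces
a unitary operator $\kil(\E) \to \Root$.
\end{proof}

\begin{remarks}
(i) In view of Proposition~\ref{propn: Hilbert}, the addits generate $\EI$, and
$\Addit \cong \Comp \oplus \kil(\E)$ whatever the choice of $u$.

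(ii) The multiplication of $\E$ was only used as an isometry
$\E_s \ot \E_t \to \E_{s+t}$. Indeed, in the proof of
Lemma~\ref{lem: transfer}(c), following $C_s \ot C_t$ by an isometry does not
change its initial space. So the argument also yields the correspondence of
Margetts and Srinivasan for super product systems (\cite{MS2}, Theorem 3.3).
\end{remarks}

\end{document}
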